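\documentclass[onecolumn,prd,tightenlines,nofootinbib,eqsecnum,
amsfonts,amsmath,amssymb]{revtex4}

\usepackage{bm}
\usepackage{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\rate}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Limits on Quantum Violations of the Weak Equivalence Principle\\
below the STE-QUEST Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the signal sought by a matter-wave test of the Weak
Equivalence Principle is bounded by the behaviour of ordinary matter,
even if free fall is not described by a unitary evolution. We consider
any linear, memoryless and velocity-independent dynamics that respects
the indistinguishability of atoms and is unaffected by bystanders. We
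prove a sharp inequality: the phase of a spatial superposition of any
size departs from the value set by the classical acceleration by at most
an amount fixed by the classical force noise. We apply it to published
results of MICROSCOPE, LISA Pathfinder and XENONnT, for an isotropic
noise with a non-increasing spatial spectrum. In the
$^{85}$Rb--$^{87}$Rb interferometer of STE-QUEST, a purely quantum
violation coupled to mass is then limited to $1.7\times10^{-17}$ in the
E\"otv\"os ratio. For couplings to nuclear binding energies, the total
signal is limited to between $9\times10^{-17}$ and $1.5\times10^{-15}$.
These limits are indirect. They lie below the $2\times10^{-15}$ target
of that instrument, and more than three orders of magnitude below the
best direct measurement.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Scientific Motivations}

General Relativity starts from the observation that all bodies follow
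the same trajectories in a gravitational field. This is the Weak
Equivalence Principle (WEP). Quantum Mechanics allows one body to follow
two distant trajectories at once, and gravity then shows up in their
relative phase. It is natural to ask whether this phase could violate
the WEP while classical motion obeys it.

That question is central to the science case of the STE-QUEST space
mission, presented by Altschul \textit{et al.}~\cite{Altschul2015}. The
mission was designed to compare $^{85}$Rb and $^{87}$Rb atoms, in
superpositions about $10\,\text{cm}$ wide, with an uncertainty of
$2\times10^{-15}$ in the E\"otv\"os ratio. In ordinary Quantum Mechanics
such an interferometer measures the classical
acceleration~\cite{Storey1994,Wolf2011}, and its result can be inferred
from macroscopic tests once a composition dependence is chosen. The
authors of Ref.~\cite{Altschul2015} stressed that this inference takes
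for granted the validity of Quantum Mechanics in the freely falling
frame, and the field-theoretic origin of the violation. They left open
how large an effect specific to superpositions could be.

Since then, the MICROSCOPE satellite has obtained for macroscopic
bodies~\cite{Touboul2022}
\begin{equation}\label{microscope}
\eta(\text{Ti},\text{Pt})=
[-1.5\pm2.3\,(\text{stat})\pm1.5\,(\text{syst})]\times10^{-15}\,.
\end{equation}
Matter-wave tests remain far from this level. For the two rubidium
isotopes the best result is $(1.6\pm1.8\pm3.4)\times10^{-12}$ on
ground~\cite{Asenbaum2020}, and the first test in orbit has given
$(-3.1\pm4.6)\times10^{-7}$~\cite{Zhang2026}. A later version of
STE-QUEST, using rubidium and potassium, aims at
$10^{-17}$~\cite{STE2022,Struckmann2024}. Neither version has flown.

\subsection{The Present Work}

We bound the difference between the E\"otv\"os ratio $\eta_\text{Q}$
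read from an interferometer and the ratio $\eta_\text{C}$ of the mean
accelerations. We assume neither a Lagrangian, nor a mediating field,
nor unitarity. The idea is that identical atoms cannot be told apart.
Moving one atom over $10\,\text{cm}$ therefore changes the distribution
of matter in the same way as moving a whole chain of atoms by one small
step. The latter operation involves only the mean force on the chain and
its fluctuations, which are classical quantities.

The general result is Eq.~\eqref{main}. The limits deduced from it,
under the further hypotheses of Sec.~\ref{sec:hyp}, are collected in
Table~\ref{tab:results}. The column $\eta_\text{C}$ is the usual
rescaling of Eq.~\eqref{microscope}. The column
$\eta_\text{Q}-\eta_\text{C}$ is new, and it is what turns that
rescaling into a limit on the quantum test. We do not consider the
red-shift and Lorentz invariance objectives of
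Ref.~\cite{Altschul2015}.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
\textbf{Anomalous coupling to} & $|\eta_\text{Q}-\eta_\text{C}|$ &
$|\eta_\text{C}|$ & $|\eta_\text{Q}|$\\ \hline\hline
Mass & $1.7\times10^{-17}$ & $0$ & $1.7\times10^{-17}$\\ \hline
Nuclear volume energy & $3.5\times10^{-17}$ & $5.5\times10^{-17}$ &
$9\times10^{-17}$\\ \hline
Nuclear surface energy & $5.4\times10^{-17}$ & $1.2\times10^{-16}$ &
$1.8\times10^{-16}$\\ \hline
Nuclear Coulomb energy & $3.1\times10^{-17}$ & $2.9\times10^{-16}$ &
$3.3\times10^{-16}$\\ \hline
Nuclear asymmetry energy & $2.5\times10^{-16}$ & $1.25\times10^{-15}$ &
$1.5\times10^{-15}$\\ \hline\hline
\multicolumn{3}{|l|}{Best direct measurement~\cite{Asenbaum2020}} &
$9\times10^{-12}$\\ \hline
\multicolumn{3}{|l|}{Null result at the STE-QUEST
target~\cite{Altschul2015}} & $4\times10^{-15}$\\ \hline
\end{tabular}
\caption{Upper limits for the pair $^{85}$Rb--$^{87}$Rb in the STE-QUEST
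geometry. The experimental inputs are 95\% confidence limits or total
measured noise levels. The last two lines are also 95\%
limits.}\label{tab:results}
\end{center}
\end{table}

The closest earlier framework is that of Nimmrichter \&
Hornberger~\cite{Nimmrichter2013}, from whom we take the conditions of
exchange symmetry and of the ``innocent bystander''. Their dynamics is
isotropic, and reduces the contrast of fringes without shifting them. It
is also known that a classical gravitational field must be
noisy~\cite{Kafri2014,Oppenheim2023,Angeli2025,Fabiano2026}. The use of
LISA Pathfinder and of X-ray searches to bound a fundamental noise comes
from the study of collapse
models~\cite{Carlesso2016,Helou2017,XENON2025}. To our knowledge, the
inequality between phase and noise derived here, and its consequences
for the WEP, are new.

In Sec.~\ref{sec:frame} we shall give an example of a purely quantum
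violation and set up the general framework. The relation between quantum
and classical tests is proved in Sec.~\ref{sec:relation}, and applied to
existing data in Sec.~\ref{sec:limits}. We conclude in
Sec.~\ref{sec:conclusion}. Two technical steps are placed in the
Appendices.

\section{Free Fall beyond Unitary Quantum Mechanics}
\label{sec:frame}

\subsection{Could the WEP be Violated by Superpositions Only?}
\label{sec:toy}

In a Mach-Zehnder interferometer with effective wave number $\kappa$ and
pulse interval $T$, the arms of an atom of mass $m$ are separated by
\begin{equation}\label{sep}
d(t)=\frac{\hbar\kappa}{m}f(t)\,,\qquad f(t)=\min(t,2T-t)\,.
\end{equation}
We take the separation and the $z$ axis along the gravitational field
$\mathbf{g}$. For STE-QUEST, $\kappa=8\pi/(780\,\text{nm})$ and
$T=5\,\text{s}$~\cite{Aguilera2014}, so that $d\leqslant0.121\,\text{m}$
for both isotopes. We use the perigee value
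$g=7.9\,\text{m}/\text{s}^2$.

Suppose that an atom receives momentum kicks $\hbar/\ell$ along $z$, at
random times with rate $\gamma$, and that a steady force cancels them on
average. Apart from the kinetic term, its density matrix obeys
$\partial_t\rho(z,z')=\Lambda\,\rho(z,z')$, where
\begin{equation}\label{toy}
\Lambda=\frac{\ui mg}{\hbar}\,\xi+\gamma\left(e^{\ui\xi/\ell}-1
-\frac{\ui\xi}{\ell}\right),\qquad \xi=z-z'\,.
\end{equation}
This is a completely positive evolution of a standard
type~\cite{Holevo1993}, and directed kicks are known to shift
fringes~\cite{Riedel2013}. The mean acceleration is exactly $g$. The
fringe amplitude is $\exp\int\Lambda\,\ud t$, evaluated at $\xi=d(t)$.
For $d(T)\gg\ell$ its phase corresponds to the acceleration
$g-\gamma\hbar/(m\ell)$.

Take for instance $\gamma=10^{-5}\,\text{s}^{-1}$ and
$\ell=1\,\text{mm}$. The two rubidium isotopes then give
$|\eta_\text{Q}|\simeq2\times10^{-14}$, ten times the STE-QUEST target,
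although $\eta_\text{C}=0$. The loss of contrast is only $10^{-4}$, and
the velocity variance grows by only
$5\times10^{-18}\,\text{m}^2/\text{s}^2$ per second. If different atoms
were kicked independently, none of the experiments used below would have
noticed the effect. Hence the consistency of the one-atom theory does
not exclude a purely quantum violation, and we have to consider many
atoms.

\subsection{The General Framework}
\label{sec:postulates}

Let $X$ list the positions of any number of atoms, of species $s$ and
masses $m_s$. We write
\begin{equation}\label{master}
\partial_t\rho(X,X')=-\frac{\ui}{\hbar}[H_0,\rho](X,X')
+\Lambda(X,X')\,\rho(X,X')\,.
\end{equation}
Here $H_0$ contains the kinetic energy and the ordinary interactions,
while $\Lambda$ describes the external gravitational field and all
anomalous effects. The form of Eq.~\eqref{master} expresses that these
effects are linear in $\rho$, have no memory, and do not depend on
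velocities. We adopt the following postulates:
\begin{enumerate}
\item The evolution generated by $\Lambda$ preserves probabilities and
is completely positive. Thus $\Lambda(X,X)=0$, and
$e^{\tau\Lambda(X,X')}$ is a positive semi-definite kernel for every
$\tau>0$;
\item Bose and Fermi statistics are preserved. Thus $\Lambda(X,X')$ is
unchanged when identical atoms are permuted in $X$ alone, or in $X'$
alone;
\item Tracing out an atom gives back the dynamics of the others. Thus
$\Lambda(X,X')$ is unchanged when an atom is added at the same position
in $X$ and in $X'$;
\item On the scale of the experiment $\Lambda$ is invariant under a
common translation of all positions. It is twice continuously
differentiable, so that forces and heating rates are finite.
\end{enumerate}
They are satisfied by a composition-dependent uniform acceleration, by
the usual continuous collapse models~\cite{Ghirardi1990,Diosi1989}, and
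by smooth homogeneous random potentials that are white in time, whether
Gaussian or not.

The independent kicks of Sec.~\ref{sec:toy} violate postulate~2, because
they distinguish which atom of $X$ is paired with which atom of $X'$.
One could instead use the symmetric jump operator
$\sum_j e^{\ui z_j/\ell}$. This violates postulate~3: the force on $N$
nearby atoms grows as $N^2$, and would exceed the weight of a speck of
dust. On the other hand, all four postulates hold if the atoms are
kicked together, \textit{i.e.} if $\xi$ is replaced by
$\sum_j(z_j-z_j')$ in the second term of Eq.~\eqref{toy}. So the
framework does contain purely quantum violations of the WEP.

By postulates 2 and 3, $\Lambda(X,X')$ depends only on the difference of
the two distributions of atoms,
\begin{equation}
n=\sum_j\bigl(\delta_{s_j,\mathbf{x}_j}
-\delta_{s_j,\mathbf{x}'_j}\bigr)\,.
\end{equation}
These differences form an additive group, and we write $\Lambda(n)$,
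with $\Lambda(0)=0$ and $\Lambda(-n)=\Lambda(n)^*$. Given finitely many
$n_a$, choose a configuration $X_0$ that contains all their negative
points. The $X_a=X_0+n_a$ are then configurations with equal numbers of
atoms, and $\Lambda(X_a,X_b)=\Lambda(n_a-n_b)$. By postulate~1,
$e^{\tau\Lambda(n)}$ is therefore a positive definite function on the
group.

\subsection{The Classical Observables}

We call
$e=\delta_{s,\mathbf{x}+\bm{\xi}}-\delta_{s,\mathbf{x}}$ a \textit{step}.
For small steps $e$ and $e'$, postulate~4 gives
\begin{align}
\Lambda(e)&=\frac{\ui m_s}{\hbar}\,\mathbf{a}_s\cdot\bm{\xi}
+O(|\bm{\xi}|^2)\,,\label{defa}\\
\Lambda(e+e')-\Lambda(e)-\Lambda(e')&=-\frac{m_sm_{s'}}{\hbar^2}\,
\xi^i\Delta^{ij}_{ss'}(\mathbf{x}-\mathbf{x}')\,\xi'^j
+o(|\bm{\xi}||\bm{\xi}'|)\,,\label{defDelta}
\end{align}
uniformly in bounded regions, with $\Delta^{ij}_{ss'}$ continuous. Since
$-e$ is the step $-\bm{\xi}$ starting from $\mathbf{x}+\bm{\xi}$, the
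relation $\Lambda(-n)=\Lambda(n)^*$ shows that $\mathbf{a}_s$ and
$\Delta^{ij}_{ss'}$ are real. It follows that
\begin{equation}\label{defC}
C(e,e')\equiv\tfrac12\Re\bigl[\Lambda(e-e')-\Lambda(e+e')\bigr]
=\frac{m_sm_{s'}}{\hbar^2}\,\xi^i\Delta^{ij}_{ss'}\,\xi'^j
+o(|\bm{\xi}||\bm{\xi}'|)\,.
\end{equation}

Moments of the momenta are derivatives of $\rho$ at $X=X'$.
Differentiating Eq.~\eqref{master} once and twice, we see that
$\mathbf{a}_s$ is the mean acceleration of species $s$, and that the
atoms feel an acceleration noise with correlation
$\Delta^{ij}_{ss'}(\mathbf{x}-\mathbf{x}')\,\delta(t-t')$. Both
quantities can be measured on macroscopic bodies, without preparing any
superposition. For two species A and B we define
$\eta_\text{C}=(a^z_\text{A}-a^z_\text{B})/g$.

\section{Relation between Quantum and Classical Tests}
\label{sec:relation}

\subsection{The Chain Inequality}

Consider a superposition in which some atoms, labelled by $\alpha$, are
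displaced along straight segments $\mathcal{C}_\alpha$ of arbitrary
lengths. Let $n$ be the corresponding difference. From the classical
observables we form
\begin{equation}\label{omegav}
\omega(n)=\sum_\alpha\frac{m_\alpha}{\hbar}\int_{\mathcal{C}_\alpha}
\mathbf{a}_\alpha\cdot\ud\mathbf{x}\,,\qquad
v(n)=\sum_{\alpha,\beta}\frac{m_\alpha m_\beta}{\hbar^2}
\int_{\mathcal{C}_\alpha}\!\ud x^i\int_{\mathcal{C}_\beta}\!\ud x'^j\,
\Delta^{ij}_{\alpha\beta}(\mathbf{x}-\mathbf{x}')\,.
\end{equation}
We shall prove that postulates 1--4 imply
\begin{equation}\label{chain}
\bigl|\Im\Lambda(n)-\omega(n)\bigr|\leqslant\frac{v(n)}{\pi}\,,\qquad
\bigl|\Lambda(n)-\ui\,\omega(n)\bigr|\leqslant\frac{v(n)}{2}\,.
\end{equation}

Cut each segment into $\nu$ equal steps, so that $n=\sum_je_j$. The
function $\exp[\tau\Lambda(\sum_jp_je_j)]$ of the integers $p_j$ is
positive definite and equals one at the origin. By Bochner's
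theorem~\cite{Rudin1962}, any such function is the characteristic
function of a set of random angles $\vartheta_j\in(-\pi,\pi]$:
\begin{equation}\label{bochner}
\exp\Bigl[\tau\Lambda\Bigl(\sum_jp_je_j\Bigr)\Bigr]
=\mathbb{E}_\tau\exp\Bigl(\ui\sum_jp_j\vartheta_j\Bigr)\,.
\end{equation}
This is a version of the known link between classical noise and
influence functionals that depend only on a difference of
histories~\cite{Feynman1963}.

For a trigonometric polynomial $P$ of the angles which vanishes at the
origin, Eq.~\eqref{bochner} shows that the limit
$\rate{P}=\lim_{\tau\to0}\tau^{-1}\mathbb{E}_\tau P$ exists. Moreover,
$|P|\leqslant Q$ implies $|\rate{P}|\leqslant\rate{Q}$. We put
$\Theta=\sum_j\vartheta_j$, $Y=\sum_j\sin\vartheta_j$ and
$U=\sum_j(1-\cos\vartheta_j)$. Then $\rate{e^{\ui\Theta}-1}=\Lambda(n)$.
When $\nu\to\infty$, Eqs.~\eqref{defa} and~\eqref{defC} give
\begin{equation}\label{riemann}
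\rate{Y}=\sum_j\Im\Lambda(e_j)\to\omega(n)\,,\qquad
\rate{Y^2}=\sum_{j,l}C(e_j,e_l)\to v(n)\,,\qquad
\rate{U}=-\sum_j\Re\Lambda(e_j)\to0\,.
\end{equation}
Indeed the first two are Riemann sums, and the third has $O(\nu)$ terms
of order $\nu^{-2}$.

We now need two elementary inequalities,
\begin{equation}\label{elem}
|\vartheta-\sin\vartheta|\leqslant\frac{\pi}{2}(1-\cos\vartheta)
\quad\text{for }|\vartheta|\leqslant\pi\,,\qquad
|y-\sin y|\leqslant\frac{y^2}{\pi}\quad\text{for all real }y\,.
\end{equation}
For the first, the ratio $(\vartheta-\sin\vartheta)/(1-\cos\vartheta)$
equals $\pi/2$ at $\vartheta=\pi$, and increases on $(0,\pi)$ because
its derivative has the sign of $\tan(\vartheta/2)-\vartheta/2$. The
second is equivalent to $\sin y\geqslant y(1-y/\pi)$ for $y\geqslant0$.
On $[0,\pi/2]$ this follows by integrating $\cos y\geqslant1-2y/\pi$,
and on $[\pi/2,\pi]$ by symmetry. For $y\geqslant\pi$ we have
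$\sin y\geqslant\pi-y\geqslant y(1-y/\pi)$.

The first inequality gives $|\Theta-Y|\leqslant\pi U/2$. Using the
second one, and also $|e^{\ui y}-1-\ui y|\leqslant y^2/2$, we obtain
\begin{equation}
|\sin\Theta-Y|\leqslant\frac{\pi}{2}U+\frac{Y^2}{\pi}\,,\qquad
|e^{\ui\Theta}-1-\ui Y|\leqslant\frac{\pi}{2}U+\frac{Y^2}{2}\,.
\end{equation}
Applying $\rate{\cdot}$ and letting $\nu\to\infty$ proves
Eq.~\eqref{chain}.

The constant $1/\pi$ cannot be improved. For the collective kicks of
Sec.~\ref{sec:postulates}, with $y=\sum_j(z_j-z'_j)/\ell$, we have
$\Im\Lambda-\omega=\gamma(\sin y-y)$ and $v=\gamma y^2$. Equality is
reached at $y=\pi$. Notice also that $\Delta=0$ forces
$\Lambda=\ui\,\omega$. Without noise, the classical WEP implies the
quantum one for superpositions of every size.

\subsection{The Dual-Species Interferometer}
\label{sec:dual}

We consider two simultaneous symmetric interferometers with the same
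$\kappa$ and $T$, and ideal short pulses. Gravity gradients, rotations
and collisions are ordinary systematic effects and are left out. The
joint detection probability of one atom A and one atom B contains a term
oscillating with the difference of the two laser phases, in which the
vibrations of the mirror cancel. Its complex amplitude $\mathcal{Z}$,
normalized to one for $\Lambda=0$, defines the measured E\"otv\"os ratio
\begin{equation}
\eta_\text{Q}=\frac{\arg\mathcal{Z}}{\kappa gT^2}\,.
\end{equation}
By postulate~3 the reduced state of the two atoms obeys a closed
equation. We allow this state to be arbitrary, so the atoms may belong
to condensates or be entangled.

The amplitude $\mathcal{Z}$ is the coherence between the two histories
in which A and B take opposite arms. We remove the recoil motion by
Galilean transformations, applied separately to the left and to the
right of the density matrix. This gives an operator $\sigma(t)$ which
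starts from the initial state and satisfies
$\operatorname{tr}\sigma(2T)=\mathcal{Z}$. It obeys Eq.~\eqref{master}
with the arguments of $\Lambda$ displaced along the arms. On the
diagonal $X=X'=(\mathbf{x}_\text{A},\mathbf{x}_\text{B})$ the relevant
difference is
\begin{equation}\label{nt}
n_t(X)=\delta_{\text{A},\mathbf{x}_\text{A}+\mathbf{d}_\text{A}/2}
-\delta_{\text{A},\mathbf{x}_\text{A}-\mathbf{d}_\text{A}/2}
-\delta_{\text{B},\mathbf{x}_\text{B}+\mathbf{d}_\text{B}/2}
+\delta_{\text{B},\mathbf{x}_\text{B}-\mathbf{d}_\text{B}/2}\,.
\end{equation}
From Eq.~\eqref{sep}, $\omega(n_t)=\kappa f(t)\,g\,\eta_\text{C}$. This
does not depend on $X$, and its integral is $\kappa gT^2\eta_\text{C}$.
We define
\begin{equation}\label{defV}
V=\int_0^{2T}\!\ud t\,\sup_Xv\bigl(n_t(X)\bigr)\,,
\end{equation}
where $X$ runs over the positions accessible to the atoms, and suppose
$V<2$.

Let $\mu_t(X)=\sigma(X,X;t)\exp(-\ui\int_0^t\omega\,\ud t')$ and
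$\zeta(t)=\int\mu_t\,\ud X$. Neither multiplication by a unitary
operator nor a completely positive trace-preserving map increases the
trace norm, hence $\int|\mu_t|\,\ud X\leqslant1$. The kinetic term is
traceless, so that
\begin{equation}\label{zetadot}
\frac{\ud\zeta}{\ud t}=\int\bigl[\Lambda(n_t)-\ui\,\omega(n_t)\bigr]\,
\mu_t\,\ud X\,,\qquad\zeta(0)=1\,.
\end{equation}
The second inequality~\eqref{chain} gives $|\zeta-1|\leqslant V/2$. From
$(\int|\Re\mu_t|)^2+(\int|\Im\mu_t|)^2\leqslant(\int|\mu_t|)^2$ we then
deduce $\int|\Im\mu_t|\leqslant[1-(\Re\zeta)^2]^{1/2}\leqslant V^{1/2}$.
Taking the imaginary part of Eq.~\eqref{zetadot} and using both
inequalities~\eqref{chain}, we find
$|\Im\zeta|\leqslant V/\pi+V^{3/2}/2$. Finally
$|\arg\zeta|\leqslant|\Im\zeta|/\Re\zeta$, and therefore, on the central
fringe,
\begin{equation}\label{main}
\bigl|\eta_\text{Q}-\eta_\text{C}\bigr|\leqslant
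\frac{V}{\pi\kappa gT^2}\;\frac{1+\frac{\pi}{2}V^{1/2}}{1-V/2}\,.
\end{equation}
No semi-classical approximation has been made. For $V\leqslant10^{-5}$
the last factor is below $1.01$.

\section{Limits from Existing Experiments}
\label{sec:limits}

\subsection{Parametrization of the Noise}
\label{sec:hyp}

In order to bound $V$ with experiments done elsewhere and on other
materials, we make three hypotheses:
\begin{enumerate}
\item[(a)] As in Ref.~\cite{Altschul2015}, one form of mass-energy at a
time is anomalous. If $q_s\geqslant0$ is the magnitude of its fractional
contribution to $m_s$, then $\mathbf{a}_s=(1+\beta q_s)\mathbf{g}$ and
$\Delta^{ij}_{ss'}=q_sq_{s'}\Delta^{ij}$. The coupling to mass is
$q_s=1$;
\item[(b)] The covariance $\Delta^{ij}$ is isotropic and is the same for
all the experiments. The higher moments of the noise, which produce the
phase shift, may depend on $\mathbf{g}$ in any way;
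\item[(c)] The spectrum $\mathcal{S}(k)$ defined below is a
non-increasing function, confined to wavelengths much larger than an
atom. Its shape is otherwise free.
\end{enumerate}
We show in Appendix~\ref{app:curl} that the postulates force the noise
to have no curl. Its spectral representation is thus
\begin{equation}\label{spectrum}
\Delta^{ij}(\mathbf{r})=D_0\,\delta^{ij}
+\int k^ik^j\,e^{\ui\mathbf{k}\cdot\mathbf{r}}\,\mathcal{S}(k)\,
\ud^3k\,,\qquad D_0,\ \mathcal{S}\geqslant0\,.
\end{equation}
Hypothesis (b) is automatic if $\Delta^{ij}$ depends on the environment
only through $\mathbf{g}$ and, like $\mathbf{a}_s$, at most linearly.
Indeed the spectrum is even in $\mathbf{k}$, whereas a term proportional
to $\mathbf{g}\cdot\mathbf{k}$ would be odd.

A non-increasing spectrum is a superposition of flat spectra filling
balls $k\leqslant K$. We introduce the normalized average
\begin{equation}
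\langle\,\cdots\rangle_K=\frac{15}{4\pi K^5}
\int_{k\leqslant K}k_z^2\,(\cdots)\,\ud^3k\,,
\end{equation}
and denote by $D(\ud K)\geqslant0$ the contribution of these balls to
$D=\Delta^{zz}(0)$. The uniform part $D_0$ is assigned to $K=0$. Let
$F(\mathbf{k})$ be the mean of $e^{\ui\mathbf{k}\cdot\mathbf{x}}$ over a
homogeneous body. The relative acceleration of two such bodies along $z$
then has the one-sided power spectral density
\begin{equation}\label{psd}
S=2\int D(\ud K)\,\bigl\langle|q_1F_1-q_2F_2|^2\bigr\rangle_K\,.
\end{equation}
By Eqs.~\eqref{omegav} and~\eqref{nt}, the interferometer involves the
same expression for two thin rods joining the arms:
\begin{equation}\label{vrod}
v=\kappa^2f^2\int D(\ud K)\,\bigl\langle|q_\text{A}F_\text{A}
-q_\text{B}F_\text{B}|^2\bigr\rangle_K\,,\qquad
F_s=e^{\ui\mathbf{k}\cdot\mathbf{x}_s}\sinc\frac{k_zd_s}{2}\,,
\end{equation}
where $\sinc u=\sin u/u$.

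\subsection{The Experimental Inputs}

Long wavelengths are constrained by MICROSCOPE. The differential noise
of its platinum and titanium masses was measured to be
$5.6\times10^{-11}\,\text{m}\,\text{s}^{-2}\,\text{Hz}^{-1/2}$ at
$3.1\,\text{mHz}$~\cite{Touboul2017}. Subtracting no instrumental noise,
we have $S\leqslant S_\text{M}=3.2\times10^{-21}\,\text{m}^2/\text{s}^3$
for this pair.

Intermediate wavelengths are constrained by LISA Pathfinder. Its two
gold-platinum cubes had side $L=0.046\,\text{m}$ and separation
$L'=0.376\,\text{m}$. Their differential noise was
$1.74\times10^{-15}\,\text{m}\,\text{s}^{-2}\,\text{Hz}^{-1/2}$ above
$2\,\text{mHz}$~\cite{Armano2018}. Allowing for its uncertainty we take
$S_\text{L}=3.4\times10^{-30}\,\text{m}^2/\text{s}^3$. As in
Ref.~\cite{Carlesso2016}, Eq.~\eqref{psd} gives
\begin{equation}\label{LPF}
\int D(\ud K)\,W(K)\leqslant\frac{S_\text{L}}{2q_\text{Au}^2}\,,\qquad
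W(K)=\Bigl\langle4\sin^2\frac{k_zL'}{2}\prod_{i=x,y,z}
\sinc^2\frac{k_iL}{2}\Bigr\rangle_K\,.
\end{equation}

Short wavelengths average out over a test mass, but they still make
charges radiate, at a rate proportional to $D$. For a Gaussian spectrum
coupled to mass, with collapse parameters $\lambda$ and $r_\text{C}$,
the XENONnT search for X-rays gives
$\lambda/r_\text{C}^2<3.7\times10^{-3}\,\text{s}^{-1}\text{m}^{-2}$ at
95\% confidence~\cite{XENON2025}. In that model
$D=\hbar^2\lambda/(2m_0^2r_\text{C}^2)$, where $m_0$ is the nucleon
mass. Under hypothesis (c) the noise is uniform across an atom, so the
emission depends on the spectrum only through $D$. Hence
\begin{equation}\label{Xray}
q_\text{Xe}^2D\leqslant D_\text{X}\,,\qquad D_\text{X}=
\begin{cases}
7.5\times10^{-18}\,\text{m}^2/\text{s}^3&\text{(coupling to mass),}\\
3\times10^{-17}\,\text{m}^2/\text{s}^3&\text{(nuclear couplings).}
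\end{cases}
\end{equation}
The second line accounts for the fact that only the nucleus is then
shaken. The emission model of Ref.~\cite{XENON2025} sums over all pairs
of the $2Z$ charges of the atom, with weights of modulus at most one.
The nucleus alone contributes $Z^2$, which is at least a quarter of that
sum at every photon energy.

\subsection{Bound on the Quantum Contribution}

We set
$\mathcal{M}=(m_\text{A}q_\text{A}+m_\text{B}q_\text{B})/\hbar$ and
split the integral~\eqref{vrod} at $K_0=1.5\,\text{m}^{-1}$. In
Appendix~\ref{app:LPF} we prove that, for any area
$\mathcal{A}\geqslant600\,\text{m}^2$,
\begin{align}
\frac{5}{K^2}&\leqslant\frac{8.5\times10^{-8}\,\text{m}^4}{\mathcal{A}}
+\mathcal{A}\,W(K)&&\text{for }K\geqslant K_0\,,\label{Whigh}\\
W(K)&\geqslant(2.2\times10^{-3}\,\text{m}^2)\,K^2
&&\text{for }K\leqslant K_0\,.\label{Wlow}
\end{align}

For $K\geqslant K_0$ we treat the two species separately. Direct
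integration gives
\begin{equation}
\kappa^2f^2\bigl\langle|F_s|^2\bigr\rangle_K
=\frac{m_s^2}{\hbar^2}\,\frac{10}{K^2}
\left[1-\frac{3j_1(Kd_s)}{Kd_s}\right],
\end{equation}
where $j_1$ is the spherical Bessel function and $3j_1(u)/u>-0.09$. By
the triangle inequality, the contribution to $v$ per unit $D(\ud K)$ is
at most $2.18\,\mathcal{M}^2\times5/K^2$. We bound it with
Eq.~\eqref{Whigh}.

For $K<K_0$ we use the cancellation between the species. A body lying
within a distance $r$ of the origin has $|F-1|\leqslant Kr$. The arms of
both interferometers stay within $1\,\text{m}$ of a common point, and
the MICROSCOPE masses within $0.1\,\text{m}$ of their centre. Therefore
\begin{equation}\label{IR}
|q_\text{A}F_\text{A}-q_\text{B}F_\text{B}|\leqslant
R\,|q_\text{Pt}F_\text{Pt}-q_\text{Ti}F_\text{Ti}|
+(1.03\,\text{m})(q_\text{A}+q_\text{B})K\,,\qquad
R=\left|\frac{q_\text{A}-q_\text{B}}{q_\text{Pt}-q_\text{Ti}}\right|.
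\end{equation}
Here we used
$R(q_\text{Pt}+q_\text{Ti})\leqslant0.3\,(q_\text{A}+q_\text{B})$, which
holds throughout Table~\ref{tab:charges}. For the coupling to mass we
put $R=0$.

We square Eq.~\eqref{IR} with the help of
$(x+y)^2\leqslant1.01x^2+101y^2$. The first term is bounded by the
MICROSCOPE noise. Since
$\kappa f(q_\text{A}+q_\text{B})\leqslant(0.121\,\text{m})\mathcal{M}$,
the second contributes at most $(1.6\,\text{m}^4)\mathcal{M}^2K^2$ per
unit $D(\ud K)$. By Eq.~\eqref{Wlow} this is less than
$2.18\,\mathcal{M}^2\mathcal{A}W(K)$.

Adding the two ranges and inserting the three experimental inputs, we
get
\begin{equation}\label{vbound}
v\leqslant2.18\,\mathcal{M}^2\left[
\frac{8.5\times10^{-8}\,\text{m}^4}{\mathcal{A}}\,
\frac{D_\text{X}}{q_\text{Xe}^2}
+\mathcal{A}\,\frac{S_\text{L}}{2q_\text{Au}^2}\right]
+1.01\,\kappa^2f^2R^2\,\frac{S_\text{M}}{2}\,.
\end{equation}
The bracket is smallest at $\mathcal{A}=612\,\text{m}^2$ for the
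coupling to mass, and above $1000\,\text{m}^2$ for the nuclear
couplings. These values are allowed. With $\int f^2\ud t=2T^3/3$ we
obtain
\begin{equation}\label{Vbound}
V\leqslant(2.55\times10^{-3}\,\text{m}^2)\,
\frac{T\mathcal{M}^2}{q_\text{Au}\,q_\text{Xe}}
\sqrt{\frac{D_\text{X}S_\text{L}}{2}}
+\frac{1.01}{3}\,\kappa^2T^3R^2S_\text{M}\,.
\end{equation}

\subsection{Results and Comparison with Direct Tests}

For STE-QUEST we have
$(m_\text{A}+m_\text{B})/\hbar=2.706\times10^9\,\text{s}/\text{m}^2$ and
$\pi\kappa gT^2=2.00\times10^{10}$. Let $\bar q$ be the mass-weighted
mean of $q_\text{A}$ and $q_\text{B}$, and let
\begin{equation}
\chi=\frac{\bar q^{\,2}}{q_\text{Au}\,q_\text{Xe}}
\left(\frac{D_\text{X}}{7.5\times10^{-18}\,\text{m}^2/\text{s}^3}
\right)^{1/2}.
\end{equation}
Equation~\eqref{Vbound} becomes
$V\leqslant3.34\times10^{-7}\chi+1.4\times10^{-4}R^2$, which is below
$10^{-5}$ in all cases. Equation~\eqref{main} then yields
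\begin{equation}\label{final}
\bigl|\eta_\text{Q}-\eta_\text{C}\bigr|\leqslant
1.7\times10^{-17}\,\chi+7.1\times10^{-15}\,R^2\,.
\end{equation}
This limit does not use the form of $\mathbf{a}_s$ assumed in hypothesis
(a). That form gives in addition
$|\eta_\text{C}|=R\,|\eta(\text{Ti},\text{Pt})|\leqslant
6.9\times10^{-15}R$, from Eq.~\eqref{microscope} at 95\% confidence.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l||c|c|c|c|c|c||c|c|}
\hline
& $^{85}$Rb & $^{87}$Rb & Pt alloy & Ti alloy & Au alloy & Xe &
$R$ & $\chi$\\ \hline\hline
\textbf{mass} & 1 & 1 & 1 & 1 & 1 & 1 & 0 & 1\\ \hline
\textbf{volume} & 1.001039 & 1.001045 & 1.00025 & 1.00106 & 1.0002 &
1.0007 & 0.008 & 2.00\\ \hline
\textbf{surface} & 3.8664 & 3.8366 & 3.00 & 4.73 & 2.92 & 3.35 &
0.0172 & 3.03\\ \hline
\textbf{Coulomb} & 2.495 & 2.419 & 3.63 & 1.82 & 3.75 & 3.01 &
0.042 & 1.07\\ \hline
\textbf{asymmetry} & 0.385 & 0.514 & 0.865 & 0.154 & 0.906 & 0.709 &
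0.181 & 0.63\\ \hline
\end{tabular}
\caption{The charges $q_s$, up to a factor in each line which cancels in
$R$ and $\chi$. The volume line gives nucleons per atomic mass unit, and
the last three lines give MeV per nucleon. The compositions by mass are
$^{195}$Pt/$^{103}$Rh (90/10), $^{48}$Ti/$^{27}$Al/$^{51}$V (90/6/4),
$^{197}$Au/$^{195}$Pt (73/27) and $^{131}$Xe, with one representative
isotope per element.}\label{tab:charges}
\end{center}
\end{table}

We take the nuclear energies from the mass formula used in
Ref.~\cite{Altschul2015} (see also Ref.~\cite{Damour2010}). In MeV, the
volume, surface, Coulomb and asymmetry terms have magnitudes $16A$,
$17A^{2/3}$, $0.7Z(Z-1)/A^{1/3}$ and $23(A-2Z)^2/A$. The pairing term
vanishes for both isotopes and gives no signal. Inserting the values of
Table~\ref{tab:charges} leads to Table~\ref{tab:results}.

Depending on the coupling, the limit on $|\eta_\text{Q}|$ is between
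$6\times10^3$ and $5\times10^5$ times smaller than the direct limit of
Ref.~\cite{Asenbaum2020}. It is between $2.6$ and $230$ times smaller
than the limit that a null result at the sensitivity of
Ref.~\cite{Altschul2015} would give.

We can also consider the later mission concept, with $^{87}$Rb and
$^{41}$K, $T=25\,\text{s}$ and
$g=6.6\,\text{m}/\text{s}^2$~\cite{STE2022,Struckmann2024}. We idealize
it by taking equal wave numbers. For the coupling to mass $R=0$, so the
factor 101 is not needed. The range $K<K_0$ then contributes at most
$(0.7\,\text{m}^4)\mathcal{M}^2K^2$, and Eq.~\eqref{Vbound} still holds.
With $\mathcal{M}=2.01\times10^9\,\text{s}/\text{m}^2$ it gives
$|\eta_\text{Q}-\eta_\text{C}|\leqslant2.3\times10^{-18}$, below the
$10^{-17}$ target. For composition-dependent couplings our limits do not
reach that target.

\subsection{Domain of Validity}

Equations~\eqref{chain} and~\eqref{main} require only the framework of
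Sec.~\ref{sec:postulates}. This excludes non-linear modifications of
Quantum Mechanics, and screened interactions such as the
chameleon~\cite{Khoury2004}, which violate postulate~3. It does not
describe violations that mix internal states~\cite{Zych2018,Rosi2017}.

The numerical limits depend in addition on hypotheses (a)--(c). They do
not apply to a noise present only near the Earth, concentrated in a
narrow band of wave numbers, or coupled to rubidium alone. As is
customary, we have also treated measured spectra as upper limits on the
ensemble variance. Events too rare to occur during the observations, or
removed from the data as glitches, are not constrained. This reservation
matters, since the inequality~\eqref{chain} is saturated by isolated
kicks.

Finally, Eq.~\eqref{Xray} requires the noise to remain white up to X-ray
frequencies. One may use instead the heating $3D/2$ per unit mass, which
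involves only acoustic frequencies. The heat flow of the Earth,
$47\pm2\,\text{TW}$~\cite{Davies2010}, gives
$D\leqslant6\times10^{-12}\,\text{m}^2/\text{s}^3$ for the coupling to
mass. This is needed only for sub-millimetre wavelengths (see
Appendix~\ref{app:LPF}). Equations~\eqref{main} and~\eqref{Vbound} then
give $|\eta_\text{Q}|\leqslant1.6\times10^{-14}$. This is above the
STE-QUEST target, but still 500 times below the direct limit.

\section{Conclusions}
\label{sec:conclusion}

We have obtained a quantitative relation between quantum and classical
tests of the Weak Equivalence Principle which does not rely on unitary
evolution. For one atom, a consistent dynamics can shift the fringes of
a large superposition while leaving the mean free fall universal. For
indistinguishable atoms, in the framework considered here, any such
shift comes with a collective force noise, whose minimum is given by
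Eq.~\eqref{chain}.

This noise is already strongly constrained. Under the hypotheses of
Sec.~\ref{sec:limits}, existing data place the E\"otv\"os ratio of the
STE-QUEST rubidium interferometer below its design sensitivity, for each
of the nuclear couplings examined in its science case. A purely quantum
violation coupled to mass is limited to $1.7\times10^{-17}$.

Direct tests remain necessary. A mission at $10^{-17}$ would improve on
our limits for composition-dependent couplings. A signal above the
values of Table~\ref{tab:results} would show that one of the postulates
or hypotheses listed here is false.

\appendix

\section{The Noise Has No Curl}
\label{app:curl}

Let $e_1,\dots,e_4$ be steps of one species going around a square of
side $h$, and let $e'$ be any other step. We introduce angles for these
five steps as in Eq.~\eqref{bochner}. Since $\sum_ae_a=0$, we have
$\sum_a\vartheta_a=0$ modulo $2\pi$ with probability one. Then
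$|y-\sin y|\leqslant|y|^3/6$ gives
\begin{equation}
\Bigl|\sum_{a=1}^4\sin\vartheta_a\Bigr|
=\Bigl|\sum_{a=1}^3\sin\vartheta_a-\sin\sum_{a=1}^3\vartheta_a\Bigr|
\leqslant2\sum_{a=1}^3|\vartheta_a|^3
\leqslant c_0\sum_{a=1}^3\Bigl(\epsilon\,u_a
+\frac{u_a^2}{\epsilon}\Bigr)\,.
\end{equation}
Here $u_a=1-\cos\vartheta_a\geqslant2\vartheta_a^2/\pi^2$, the number
$\epsilon>0$ is arbitrary, and $c_0$ is a numerical constant. We have
$\rate{u_a}=O(h^2)$, and
\begin{equation}
\rate{u_a^2}=\tfrac12\Re\Lambda(2e_a)-2\Re\Lambda(e_a)=o(h^2)\,.
\end{equation}
The last equality follows from Eq.~\eqref{defDelta}, applied to the
pairs $(e_a,e_a)$ and $(e_a,-e_a)$. As $\epsilon$ is arbitrary, we
conclude that
$\sum_aC(e_a,e')=\rate{\sin\vartheta'\sum_a\sin\vartheta_a}=o(h^2)$,
uniformly in the position of the square.

Now tile a fixed square with $O(h^{-2})$ small ones. The interior edges
cancel because $C(-e,e')=-C(e,e')$. So the sum of $C(e,e')$ along the
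boundary tends to zero with $h$. Letting afterwards $\bm{\xi}'\to0$ in
Eq.~\eqref{defC}, we find
$\oint\Delta^{ij}_{ss'}(\mathbf{x}-\mathbf{x}')\,\ud x^i=0$ around
every square. For $\mathbf{k}\neq0$ the positive spectral matrix of
$\Delta^{ij}$ is therefore proportional to $k^ik^j$, as stated in
Eq.~\eqref{spectrum}.

\section{The Response of LISA Pathfinder}
\label{app:LPF}

In this Appendix lengths are in metres. We write $W=15J/(4\pi K^5)$,
where
\begin{equation}
J(K)=\frac{16}{L^2}\int_{k\leqslant K}\sin^2\frac{k_zL}{2}\,
\sin^2\frac{k_zL'}{2}\,\sinc^2\frac{k_xL}{2}\,
\sinc^2\frac{k_yL}{2}\,\ud^3k\,.
\end{equation}
This function increases with $K$. It is bounded below by the integral
over any box $|k_z|\leqslant b$, $|k_x|,|k_y|\leqslant b'$ with
$b^2+2b'^2\leqslant K^2$. Equation~\eqref{Whigh} holds, even without its
first term, whenever the ratio $5/(K^2W)=4\pi K^3/(3J)$ is at most 600.
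\begin{enumerate}
\item For $K\leqslant14$ we take $b=b'=K/\sqrt3<\pi/L'$. In the box,
$\sinc^2(k_iL/2)\geqslant0.988$ and
$|\sin(k_zL'/2)|\geqslant|k_z|L'/\pi$. Hence
\begin{equation}
J\geqslant0.988^3\,\frac{4L'^2}{\pi^2}\,\frac{2b^5}{5}\,(2b)^2
\geqslant1.88\times10^{-3}K^7\,.
\end{equation}
This proves Eq.~\eqref{Wlow}. It also bounds the ratio by
$2230/K^4<600$ for $K\geqslant K_0$.

\item For $14\leqslant K\leqslant300$ we have
$J\geqslant J(14)\geqslant1.98\times10^5$, and the ratio is at most 572.

\item For $K\geqslant300$ we take $b=0.9K$ and $b'=0.3K$. Expanding the
product of cosines and bounding each oscillating integral gives
\begin{equation}
\frac{4}{L^2}\int_{-b}^b(1-\cos kL)(1-\cos kL')\,\ud k\geqslant
\frac{8}{L^2}\Bigl[b-\frac1L-\frac1{L'}-\frac{L'}{L'^2-L^2}\Bigr]
\geqslant\frac{8}{L^2}(b-27.2)\,.
\end{equation}
In each transverse direction,
\begin{equation}
\int_{-b'}^{b'}\sinc^2\frac{kL}{2}\,\ud k\geqslant
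\frac{2\pi}{L}-\frac{8}{L^2b'}\geqslant
\frac{2\pi}{L}\Bigl(1-\frac{27.7}{b'}\Bigr)\,.
\end{equation}
Multiplying these factors we get $J\geqslant6.3\times10^7(K-216)$. Up to
$K=3\times10^4$ the ratio is then below 220. For larger $K$ we have
$W\geqslant7.4\times10^7/K^4$, and the inequality between arithmetic and
geometric means gives
\begin{equation}
\frac{8.5\times10^{-8}}{\mathcal{A}}+\mathcal{A}\,W\geqslant
\frac{2\sqrt{6.29}}{K^2}>\frac{5}{K^2}\,.
\end{equation}
\end{enumerate}
This completes the proof of Eq.~\eqref{Whigh}. Its first term, and hence
the limit on $D$, is needed only for $K\geqslant3\times10^4$.

\end{document}
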